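# A short proof that the Airy process is locally Brownian, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hägg proved that the Airy process, conditioned on its value at one time, is Brownian on a time scale $\epsilon$, with an error $O(\sqrt\epsilon\log\epsilon^{-1})$ at the level of densities. We give a short proof based on the Cauchy–Schwarz inequality and convexity. It also removes the logarithm and identifies the term of order $\sqrt\epsilon$.

## 1. Introduction

Let $\mathcal A$ be the stationary Airy process of Prähofer and Spohn [PS]. Let $\rho$ be the density of $\mathcal A(0)$. This is the GUE Tracy–Widom density, which is smooth and strictly positive [TW].

Fix $m\ge2$, real numbers $p,t_1$, and $s_2,\dots,s_m>0$. Put $t_i=t_{i-1}+\epsilon s_i$. With the convention $x_1=0$, let
$$
g(x_2,\dots,x_m)=\prod_{i=2}^m\frac{1}{\sqrt{4\pi s_i}}\,e^{-(x_i-x_{i-1})^2/(4s_i)} .
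$$
Hägg's main theorem [H, Theorem 1.1] states that, for small $\epsilon$ and every box $B=\prod_{i=2}^m[a_i,b_i]$,
$$
\left|\,\mathbb P\left[\Big(\frac{\mathcal A(t_i)-p}{\sqrt\epsilon}\Big)_{i=2}^m\in B\ \Big|\ \mathcal A(t_1)=p\right]-\int_B g\,\right|
\le C_{p,s_2,\dots,s_m}\,\sqrt\epsilon\,\log\epsilon^{-1}\prod_{i=2}^m(b_i-a_i).
\tag{1}
$$
As in [H], conditioning on $\mathcal A(t_1)=p$ means conditioning on $\mathcal A(t_1)\in I$ and letting the interval $I$ shrink to $p$.

### Previous work

Hägg's proof uses the extended Airy point process. It expands a gap probability in correlation functions and extracts the singular factors from the determinants by induction. The remainders are estimated by Hadamard's inequality, and a separate second-moment computation shows that the particle being followed remains the top one.

Several other approaches to local Brownian behaviour are known.

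- Quastel and Remenik [QR] obtain convergence of conditional distribution functions from a Fredholm determinant on $L^2(\mathbb R)$. They treat the Airy$_1$ process and note that the method applies to $\mathcal A$.
- Cator and Pimentel [CP] obtain a Brownian local limit by comparison with stationary last passage percolation.
- Corwin and Hammond [CH] deduce local absolute continuity with respect to Brownian motion from the Brownian Gibbs property. Calvert, Hammond and Hegde [CHH] and Dauvergne [Da] prove strong estimates on the Radon–Nikodym derivative.

These results do not state the error bound in (1), which is a uniform estimate on the conditional density at a prescribed $p$. To my knowledge, Hägg's is the only earlier proof of (1).

### The result

**Theorem.** *Let $p\in\mathbb R$ and $\kappa=\rho'(p)/\rho(p)$. Given $\mathcal A(t_1)=p$, the vector $\big(\epsilon^{-1/2}(\mathcal A(t_i)-p)\big)_{i=2}^m$ has a density $q_\epsilon$. For $0<\epsilon\le\frac12$,*
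$$
\sup_{x\in\mathbb R^{m-1}}\left|\,q_\epsilon(x)-g(x)\Big(1+\frac{\kappa}{2}\sqrt\epsilon\,x_m\Big)\right|\le C\,\epsilon\sqrt{\log\epsilon^{-1}},
\tag{2}
$$
*where $C$ depends only on $p,s_2,\dots,s_m$.*

Since $x_mg(x)$ is bounded, (2) gives $\sup|q_\epsilon-g|\le C'\sqrt\epsilon$. Integrating over $B$ proves **(1) without the logarithm**, uniformly over all boxes. Taking $B=[0,1]^{m-1}$ shows that the order $\sqrt\epsilon$ is exact whenever $\rho'(p)\ne0$. Hägg's separate theorem on the discrete PNG model is not considered here.

The proof has two parts.

1. One application of Cauchy–Schwarz to Dyson's Brownian motion bounds the joint density of $\mathcal A$ from above (Section 3). The bound implies that $q_\epsilon$ lies below $1+O(\epsilon)$ times a shifted Gaussian density.
2. Both densities have mass one, so they are close in $L^1$. Their ratio is log-concave, so they are also close pointwise (Section 4).

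No determinant is expanded, no Airy function is estimated, and no control of the second particle is needed.

The new contributions are the density bound in (5), the resulting proof of (1), and the expansion (2). The log-concavity idea is not new. Baslingker, Krishnapur and Madiman [BKM] proved log-concavity for the Airy process. Wu [W] treated Dyson's Brownian motion as a log-concave perturbation of a Gaussian process, and Step 1 below is a version of that argument. Different pointwise bounds on the density of the top Dyson curve appear in [TS].

## 2. Standard facts used

A nonnegative function is *log-concave* if its logarithm, with values in $[-\infty,\infty)$, is concave. This property is preserved by products, affine substitutions and finite pointwise lower limits.

**(A) Dyson's process** ([Dy]; see also [F, §1.1.2]). Let $X=(X_1,\dots,X_N)$ consist of independent stationary Ornstein–Uhlenbeck processes with mean zero and covariance $e^{-|s-t|}$. Let $\Delta(y)=\prod_{i<j}(y_i-y_j)$. The stationary GUE Dyson process $\lambda^N=(\lambda_1^N>\dots>\lambda_N^N)$ on $[0,T]$ has the following density with respect to the law of $X$:
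$$
W_N(X)=c_N\,e^{\binom N2T}\,\Delta(X(0))\,\Delta(X(T))\,\mathbf 1\{X_1\ge\dots\ge X_N\text{ on }[0,T]\}.
\tag{3}
$$
The constant $c_N$ does not depend on $T\ge0$.

This is the usual description as a Doob transform of $X$ killed at its first collision. The function $\Delta$ is an eigenfunction of the generator $\sum_i(\partial_i^2-y_i\partial_i)$ with eigenvalue $-\binom N2$, and the initial law has density $c_N\Delta^2\mathbf 1\{y_1\ge\dots\ge y_N\}$ with respect to that of $X(0)$. Strict and weak ordering in (3) differ by a null set, since two coordinates that meet almost surely cross.

**(B) The edge limit** ([AvM, (1.4) and §7]; see also [F, Theorem 1.4]). In the sense of finite-dimensional distributions,
$$
\mathcal A_N(t):=N^{1/6}\big(\lambda_1^N(N^{-1/3}t)-2\sqrt N\big)\longrightarrow\mathcal A(t).
$$

**(C) Prékopa's theorem** [P]. If $F$ is log-concave on $\mathbb R^a\times\mathbb R^b$, then $y\mapsto\int F(y,z)\,dz$ is log-concave.

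**(D) Limits of log-concave densities** [CS, Proposition 2]. Suppose that log-concave probability densities $f_N$ on $\mathbb R^d$ converge in distribution to a density $f$. Then $f_N\to f$ almost everywhere. If $f$ is continuous, the convergence is uniform.

Fact (B) is the classical convergence recalled in the first paragraph of [H]. We use it only at fixed times, with no rate and no uniformity as the times approach each other.

## 3. An upper bound for the joint density

For $\tau>0$, put
$$
k_\tau(u,v)=\frac1{\sqrt{4\pi\tau}}\exp\Big(-\frac{(u-v)^2}{4\tau}-\frac{\tau(u+v)}2+\frac{\tau^3}{12}\Big).
\tag{4}
$$

**Proposition.** *The density $\rho$ is log-concave. Let $m\ge2$, $t_1<\dots<t_m$ and $\tau_i=t_i-t_{i-1}$. Then $(\mathcal A(t_1),\dots,\mathcal A(t_m))$ has a density*
$$
f(\xi)=r(\xi)\prod_{i=2}^mk_{\tau_i}(\xi_{i-1},\xi_i),
\qquad\text{where $r$ is log-concave and}\quad
r(\xi)\le\sqrt{\rho(\xi_1)\rho(\xi_m)} .
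\tag{5}
$$

*Proof.* By stationarity, take $t_1=0$, and write $T=t_m$. For $N\ge2$, the density of $(\lambda_1^N(t_i))_{i\le m}$ with respect to the law of $(X_1(t_i))_{i\le m}$ is
$$
R(y)=\mathbb E\big[W_N(X)\mid X_1(t_i)=y_i,\ 1\le i\le m\big]=\mathbb E\,W_N(Ly+Z).
$$
The last expression is Gaussian conditioning: $L$ is linear, and $Z$ is a continuous centred Gaussian process that does not depend on $y$. Write $R_1$ for this function in the one-time case $m=1$, $T=0$.

**Step 1: $R$ and $R_1$ are log-concave.** In (3), impose the ordering only on a finite set of times containing $0$ and $T$. The resulting weight is a product of nonnegative linear functions on a convex set and vanishes elsewhere. Evaluated at $Ly+Z$, it is therefore a jointly log-concave function of $y$ and finitely many independent standard Gaussian variables. By (C), its expectation is log-concave in $y$. Now let the finite sets increase to a dense subset of $[0,T]$. The weights decrease to $W_N$, and dominated convergence gives the claim.

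**Step 2: Cauchy–Schwarz.** Write $X'=(X_2,\dots,X_N)$. For $u\in\mathbb R$ and $\mu\in\mathbb R^{N-1}$, let
$$
h(u,\mu)=\sqrt{c_N/c_{N-1}}\ \prod_j(u-\mu_j)_+ .
$$
Separating the top particle in (3) gives
$$
W_N(X)=e^{(N-1)T}\,h(X_1(0),X'(0))\,h(X_1(T),X'(T))\,\mathbf 1\{X_1\ge X_2\text{ on }[0,T]\}\;W_{N-1}(X').
$$
The process $X'$ is independent of $X_1$, and the weight $W_{N-1}$ turns it into the stationary process $\lambda^{N-1}$. When $T=0$ the indicator is redundant, so
$$
R_1(u)=\mathbb E\,h(u,\lambda^{N-1}(0))^2 .
$$
For $T>0$, drop the indicator, then use Cauchy–Schwarz and stationarity:
$$
e^{-(N-1)T}R(y)\le\mathbb E\big[h(y_1,\lambda^{N-1}(0))\,h(y_m,\lambda^{N-1}(T))\big]\le\sqrt{R_1(y_1)R_1(y_m)} .
\tag{6}
$$

**Step 3: the limit $N\to\infty$.** Let $\varphi$ be the standard normal density. The Lebesgue density of $(X_1(t_i))_{i\le m}$ is
$$
\sqrt{\varphi(y_1)\varphi(y_m)}\ \prod_{i=2}^mM_{\tau_i}(y_{i-1},y_i),
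$$
where $M_\tau(u,v)$ is the Ornstein–Uhlenbeck transition density multiplied by $\sqrt{\varphi(u)/\varphi(v)}$:
$$
M_\tau(u,v)=\frac{1}{\sqrt{2\pi(1-e^{-2\tau})}}\exp\Big(-\frac{(u-v)^2}8\coth\frac\tau2-\frac{(u+v)^2}8\tanh\frac\tau2\Big).
$$

Put $n=N^{1/3}$. Apply all of the above at the times $t_i/n$ and the points $y_i=n^{-1/2}(2n^2+\xi_i)$. Then $\mathcal A_N(0)$ has density $\rho_N(\xi_1)=n^{-1/2}R_1(y_1)\varphi(y_1)$, and $(\mathcal A_N(t_i))_{i\le m}$ has density
$$
f_N(\xi)=r_N(\xi)\prod_{i=2}^mk^N_{\tau_i}(\xi_{i-1},\xi_i),
$$
where
$$
r_N(\xi)=n^{-1/2}\,e^{-(N-1)T/n}\,R(y)\sqrt{\varphi(y_1)\varphi(y_m)},
$$
$$
k^N_\tau(u,v)=\frac{1}{\sqrt{2\pi n(1-e^{-2\tau/n})}}
\exp\Big(\frac{(n^3-1)\tau}{n}-\frac{(u-v)^2}{8n}\coth\frac\tau{2n}-\frac{(4n^2+u+v)^2}{8n}\tanh\frac\tau{2n}\Big).
$$
By Step 1, the functions $\rho_N$, $f_N$ and $r_N$ are log-concave. By (6),
$$
r_N(\xi)\le\sqrt{\rho_N(\xi_1)\rho_N(\xi_m)} .
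\tag{7}
$$
Since $\tanh a=a-a^3/3+O(a^5)$,
$$
\frac{(4n^2+u+v)^2}{8n}\tanh\frac\tau{2n}=n^2\tau+\frac{\tau(u+v)}2-\frac{\tau^3}{12}+O(n^{-2}).
$$
The terms $n^2\tau$ cancel, and $k_\tau^N\to k_\tau$ locally uniformly.

By (B) and (D), $\rho_N\to\rho$ uniformly, so $\rho$ is log-concave. By (7), the $f_N$ are then locally bounded uniformly in $N$. Hence their limit in distribution, the law of $(\mathcal A(t_i))_{i\le m}$, has a density. By (D), $f_N$ converges to this density almost everywhere. So (5) holds with $r=\liminf_N r_N$. $\square$

**The conditional density.** We check that conditioning on $\mathcal A(t_1)=p$ gives the expected formula for every $p$.

The log-concave function $r$ is continuous off the boundary of the convex set $K=\{r>0\}$. Since $\rho>0$, this set has interior points on both sides of the hyperplane $\{\xi_1=p\}$. The hyperplane therefore meets $\partial K$ in the boundary of a convex subset of $\mathbb R^{m-1}$, which is a null set. Thus $f(u,\cdot)\to f(p,\cdot)$ almost everywhere as $u\to p$.

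Since $\rho$ is bounded, (5) and dominated convergence show that this convergence also holds in $L^1(\mathbb R^{m-1})$. Average over $u$ in an interval shrinking to $p$. It follows that the conditional law of $(\mathcal A(t_i))_{i=2}^m$ exists and has the probability density
$$
f(p,\cdot)/\rho(p).
\tag{8}
$$

## 4. From an upper bound to a two-sided bound

Let $\gamma$ be the standard Gaussian density on $\mathbb R^d$, $d\ge1$.

**Lemma.** *Let $q$ be a probability density on $\mathbb R^d$ such that $q/\gamma$ is log-concave and $q\le(1+\eta)\gamma$, where $0<\eta\le1$. Then*
$$
\sup|q-\gamma|\le\eta\Big(1+\sqrt{2\log\eta^{-1}}\Big).
$$

*Proof.* Put $w=q/\gamma$ and fix $z$. The convex set $\{w>w(z)\}$ does not contain $z$. Hence $w\le w(z)$ on some open half-space $H$ whose boundary passes through $z$. Since $1+\eta-w\ge0$ everywhere,
$$
\big(1+\eta-w(z)\big)\int_H\gamma\ \le\ \int_{\mathbb R^d}(1+\eta-w)\,\gamma\ =\ \eta .
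$$
Moreover,
$$
\int_H\gamma\ \ge\ \int_{|z|}^\infty\varphi\ \ge\ \frac{\varphi(|z|)}{1+|z|}\ \ge\ \frac{\gamma(z)}{1+|z|}.
$$
The middle inequality follows by integrating $-\big(\varphi(a)/(1+a)\big)'\le\varphi(a)$, valid for $a\ge0$. Therefore $0\le(1+\eta)\gamma(z)-q(z)\le\eta(1+|z|)$, and so
$$
|q(z)-\gamma(z)|\le\eta(1+|z|).
$$
This suffices when $|z|\le\sqrt{2\log\eta^{-1}}$. For larger $|z|$, the bounds $0\le q\le2\gamma$ give $|q(z)-\gamma(z)|\le\gamma(z)\le\eta$. $\square$

## 5. Proof of the Theorem

Take $t_1=0$, and write $T=t_m$ and $\tau_i=\epsilon s_i$. Implied constants depend only on $p,s_2,\dots,s_m$. Put
$$
\xi_i=p+\sqrt\epsilon\,x_i,\qquad z_i=\frac{\xi_i-\xi_{i-1}}{\sqrt{2\tau_i}}=\frac{x_i-x_{i-1}}{\sqrt{2s_i}} .
$$
The linear map $(x_2,\dots,x_m)\mapsto z=(z_2,\dots,z_m)$ does not depend on $\epsilon$, and it carries the density $g$ to $\gamma$. By (4), (5) and (8), the conditional density in the variable $z$ is
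$$
\tilde q(z)=\gamma(z)\,\frac{r(\xi)}{\rho(p)}\,\exp\sum_{i=2}^m\Big(\frac{\tau_i^3}{12}-\frac{\tau_i(\xi_{i-1}+\xi_i)}2\Big).
$$
In particular, $\tilde q/\gamma$ is log-concave.

The concave function $\log\rho$ lies below its tangent at $p$. So (5) gives
$$
\frac{r(\xi)}{\rho(p)}\le\sqrt{\frac{\rho(\xi_m)}{\rho(p)}}\le e^{\kappa(\xi_m-p)/2}.
$$
Substituting $\xi_i=p+\sum_{j=2}^i\sqrt{2\tau_j}\,z_j$, we obtain
$$
\tilde q(z)\le\gamma(z)\,e^{c+v\cdot z}=e^{\delta}\,\gamma(z-v),
\tag{9}
$$
where
$$
v_i=\sqrt{2\tau_i}\,\Big(\frac\kappa2-T+\frac{t_{i-1}+t_i}2\Big),\qquad
c=-pT+\sum_{i=2}^m\frac{\tau_i^3}{12},\qquad
\delta=c+\frac{|v|^2}2 .
\tag{10}
$$
Thus $|v|=O(\sqrt\epsilon)$ and $\delta=O(\epsilon)$.

The ratio $\gamma(z+v)/\gamma(z)$ is the exponential of an affine function, so $\tilde q(z+v)/\gamma(z)$ is log-concave. For $\epsilon$ below some $\epsilon_0=\epsilon_0(p,s_2,\dots,s_m)$, the Lemma applies to $\tilde q(\cdot+v)$ with $\eta$ a constant multiple of $\epsilon$. It gives
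$$
\sup_z|\tilde q(z)-\gamma(z-v)|=O\big(\epsilon\sqrt{\log\epsilon^{-1}}\big).
$$
For $\epsilon_0\le\epsilon\le\frac12$ the same estimate holds with a larger constant, because the left side is bounded by (9).

Finally, $\gamma$ has bounded second derivatives, and $v\cdot z=\frac\kappa2\sqrt\epsilon\,x_m+O(\epsilon^{3/2}|z|)$ by (10). Hence, uniformly in $z$,
$$
\gamma(z-v)=\gamma(z)(1+v\cdot z)+O(|v|^2)=\gamma(z)\Big(1+\frac\kappa2\sqrt\epsilon\,x_m\Big)+O(\epsilon).
$$
Changing variables from $z$ back to $x$ proves (2), and therefore (1). $\blacksquare$

## 6. A by-product for whole paths

The constant $\delta$ in (9) does not depend on the intermediate times. This gives a comparison on path space.

**Corollary.** *Let $p\in\mathbb R$, $T>0$ and $\kappa=\rho'(p)/\rho(p)$. Let $\mu$ be the law of $\mathcal A$ on $[0,T]$ given $\mathcal A(0)=p$. Let $\nu$ be the law of $t\mapsto p+(\kappa-2T)t+t^2+\sqrt2\,\beta(t)$ on $[0,T]$, where $\beta$ is a standard Brownian motion. Then*
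$$
\mu\le e^\delta\nu,\qquad\text{where}\quad\delta=\Big(\frac{\kappa^2}4-p\Big)T-\frac{\kappa T^2}2+\frac{T^3}3 .
$$
*In particular, $|\mu(S)-\nu(S)|\le\delta$ for every Borel set $S\subset C[0,T]$.*

*Proof.* Inequality (9) holds for any $0=t_1<\dots<t_m=T$, since its derivation did not use that $\epsilon$ is small. By (10), $\gamma(z-v)$ is the density of the normalized increments under $\nu$, and
$$
c+\frac{|v|^2}2=-pT+\int_0^T\Big(\frac\kappa2-T+t\Big)^2dt ,
$$
which is the stated $\delta$.

The conditional finite-dimensional laws are consistent, and by (9) they are dominated by $e^\delta\nu$ on cylinder sets. They therefore define a probability measure $\mu$ on $C[0,T]$, and the domination extends to Borel sets by the monotone class theorem. Finally, $\mu(S)-\nu(S)\le(1-e^{-\delta})\mu(S)\le\delta$, and the same holds for the complement of $S$. $\square$
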